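\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\mcA{\mathcal A}
\newcommand\mcF{\mathcal F}
\newcommand\mcG{\mathcal G}
\newcommand\mcH{\mathcal H}
\newcommand\mcM{\mathcal M}
\newcommand\mcS{\mathcal S}
\newcommand\mcU{\mathcal U}
\newcommand\mcV{\mathcal V}
\newcommand\mcW{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\renewcommand{\phi}{\varphi}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Cantor spectrum for differential forms]
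{Cantor spectrum for differential forms on cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the $\Z$-covering of a compact oriented manifold $M^{n+1}$ defined by a hypersurface $\Sigma$. If $\Sigma$ has non-zero signature, it is known that the spectrum of the Hodge-de Rham operator is $[0,\infty[$ for every complete metric on $X$. We show that if the signature vanishes, then any positive number can be removed from the spectrum of any periodic metric by a conformal change of larger period which is arbitrarily small in the $C^\infty$ topology. For a generic smooth limit-periodic metric, the positive spectrum is then a Cantor set of Hausdorff dimension zero, and it is purely singular continuous, in every degree. It also follows that $M$ has metrics with arbitrarily many gaps on $X$ exactly when the signature vanishes, which answers a question of Ann\'e, Carron and Post.
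\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a periodic manifold is a union of bands, and in dimension at least two these bands tend to overlap. The usual way to separate them is to let the metric degenerate until the periodicity cells almost decouple, see \cite{P,LP,ST} for functions and \cite{ACP} for forms. In this paper we show that on a cyclic covering no degeneration is needed: if the period is allowed to grow, gaps can be opened near every metric and at every positive energy, unless topology forbids them.

Throughout, $M$ is a compact, connected, oriented manifold without boundary, of dimension $n+1\ge2$, and $\Sigma\subset M$ is a connected oriented hypersurface with connected complement. We write $X\to M$ for the associated cyclic covering and $\tau$ for a generator of its deck group. We put $\sign(\Sigma)=0$ if $4$ does not divide $n$. The Hodge-de Rham operator on $p$-forms on $X$ is denoted by $\Delta^p$, and $\Delta=\bigoplus_p\Delta^p$. The known obstruction is due to G.~Carron.

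\begin{theo}[{\cite{car}, see \cite[Theorem A]{ACP}}]\label{thmA}
If $\sign(\Sigma)\ne0$, then $\spec\Delta=[0,\infty[$ for every complete metric on $X$.
\end{theo}

In the other direction, C.~Ann\'e, G.~Carron and O.~Post \cite{ACP} obtained arbitrarily many gaps by collapsing $\Sigma$. In the degrees $n/2$ and $n/2+1$ they had to assume $H^{n/2}(\Sigma)=0$. For the Dirac operator they found an equivalence between the existence of gaps and the vanishing of an index, and they asked whether such an equivalence holds for forms.

We say that a function or a metric on $X$ has \emph{period} $P$ if it is invariant under $\tau^P$, and that it is \emph{periodic} if it has some period $P\ge1$. Let $C_b^\infty$ be the topology of uniform convergence on $X$ of all derivatives. A function is \emph{limit-periodic} if it is a $C_b^\infty$-limit of smooth periodic functions. Let $\mcM$ be the set of metrics which are $C_b^\infty$-limits of smooth periodic metrics and are uniformly equivalent to them. For a periodic metric $g$, let
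\[
 \mcM(g)=\{\,\e^{2f}g\ ;\ f\text{ limit-periodic}\,\}.
\]
Both $\mcM$ and $\mcM(g)$ are Baire spaces of complete metrics of bounded geometry. We call a degree $p$ \emph{exceptional} if $\sign(\Sigma)\neq0$ and $p\in\{n/2,n/2+1\}$. Thus no degree is exceptional when the signature vanishes. Our main result is the following dichotomy.

\begin{theo}\label{thmB}
Let $\mcG=\mcM$, or $\mcG=\mcM(g)$ for an arbitrary periodic metric $g$.
\begin{enumerate}
\item For all metrics in a dense $G_\delta$ subset of $\mcG$ and all non-exceptional $p$, the set $\spec\Delta^p\cap{]0,\infty[}$ is unbounded, has no isolated point and has Hausdorff dimension zero. The spectrum of $\Delta^p$ in $]0,\infty[$ is purely singular continuous.
\item If $p$ is exceptional, then $\spec\Delta^p=[0,\infty[$ for every metric in $\mcG$.
\end{enumerate}
\end{theo}

It is deduced from an estimate for periodic metrics.

\begin{theo}\label{thmC}
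Let $g$ be a periodic metric, $R>1$, and $\mcV$ a neighbourhood of $0$ in $C_b^\infty(X,\R)$. There are an integer $P$, constants $C,C_1,C_2,\dots$ and, for each large multiple $L$ of $P$, a function $f_L\in\mcV$ of period $L$ with the following property. For the metric $\e^{2f_L}g$, for each non-exceptional $p$ and each $N$, the set
\[
 \spec\Delta^p\cap[R^{-2},R^2]
\]
is covered by at most $CL$ intervals of length $C_NL^{-N}$.

In particular, for any finite set $\Lambda\subset{]0,\infty[}$ there is a periodic $f\in\mcV$ such that, for $\e^{2f}g$, the set $\Lambda$ is disjoint from $\spec\Delta^p$ for all non-exceptional $p$.
\end{theo}

Inserting a long cylinder into $M$ brings us back to metrics of period one, and answers the question of \cite{ACP}.

\begin{theo}\label{thmD}
We have $\sign(\Sigma)=0$ if and only if, for each $N$, there is a metric on $M$ such that on $X$ the essential spectrum of $\Delta$, and that of each $\Delta^p$, has at least $N$ gaps.
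\end{theo}

\subsection*{Remarks}
Theorems \ref{thmB} and \ref{thmC} put no condition on $g$. If $M$ is flat or hyperbolic, its Pontryagin forms vanish, and so does $\sign(\Sigma)$. We then obtain Cantor spectrum in all degrees with curvature pinched as closely as we wish around $0$ or $-1$. One has to enlarge the period, since an interior point of a band stays in the spectrum under small perturbations of fixed period. We prove nothing here about coverings with group $\Z^r$, $r\geq2$, or about infinitely many gaps for a single periodic metric.

For Schr\"odinger operators on the line, limit-periodic Cantor spectrum goes back to J.~Moser \cite{Mo} and to J.~Avron and B.~Simon \cite{AS}. Generic zero measure is due to A.~Avila \cite{Av} in the discrete case and to D.~Damanik, J.~Fillman and M.~Lukic \cite{DFL} in the continuum. Separable examples in higher dimensions are given in \cite{DFG}. We borrow from these works the overall scheme of enlarging the period twice and applying Baire's theorem. Their estimates use $2\times2$ transfer matrices, for which bands never overlap. On a waveguide, D.~Borisov and K.~Pankrashkin \cite{BP} open a gap by a small periodic perturbation under non-degeneracy conditions.

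Our proof has two steps. First, rapidly oscillating conformal factors remove all crossings of the Floquet eigenvalues. Generic simplicity in the sense of K.~Uhlenbeck \cite{U} was studied for forms in dimensions three and five in \cite{EP,GH}, and along paths of metrics in dimension three by W.~Kepplinger \cite{K}. We need it in all dimensions and degrees, for all Floquet parameters, and within a conformal class. The expansion we use is of the kind found in L.~Tartar's small-amplitude homogenisation \cite{T}. When the signature vanishes, the simple eigenvalues close up into bands, whose ranges may still overlap. In the second step, a slowly varying conformal factor places a barrier in the way of each band. Here we use the adiabatic decoupling of G.~Nenciu \cite{N} and of G.~Panati, H.~Spohn and S.~Teufel \cite{PST}, of which we prove the version we need. See \cite{FK} for slow perturbations on the line.

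Section \ref{sec:op} reduces the problem to a first order operator, and Section \ref{sec:floquet} relates its bands to the signature. The two steps are carried out in Sections \ref{sec:fast} and \ref{sec:slow}. The theorems are proved in Section \ref{sec:proofs}.

\section{Description of the Hodge-de Rham operator}\label{sec:op}

We fix a periodic metric $g$, and use it for all inner products. Forms are complex valued. On the orthogonal complements of the kernels, $\Delta^p$ is unitarily equivalent to the sum of the operators $d^*d$ on $(p-1)$-forms and on $p$-forms, and $d^*d$ on $q$-forms is equivalent to $d^*d$ on $(n-q)$-forms. It is therefore enough to study $d^*d$ on $q$-forms for $0\le q\le n/2$. We call $q$ \emph{regular} unless $q=n/2$ and $\sign(\Sigma)\ne0$. A non-exceptional degree $p$ involves only regular $q$.

Put $a=n+1-2q\ge1$. We define a bundle $E$, a selfadjoint operator $B$ and a constant endomorphism $K$. If $q<n/2$, so that $a\geq 2$, let
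\[
 E=\Lambda^qT^*X\oplus\Lambda^{q+1}T^*X,\qquad
 B=\begin{pmatrix}0&d^*\\ d&0\end{pmatrix},\qquad
 K=\begin{pmatrix}a&0\\0&2-a\end{pmatrix}.
\]
If $q=n/2$, let $E=\Lambda^qT^*X$ and $K=a=1$, and let $B=*d$ for odd $q$ and $B=\im{*d}$ for even $q$. Off its kernel, $B^2$ consists of two copies of $d^*d$ on $q$-forms in the first case, and of one copy in the second. The \emph{first component} of a section of $E$ is its component of degree $q$.

The same operator built from a metric $g'\in\mcM$ is unitarily equivalent to $G^{-1/2}BG^{-1/2}$ on $L^2(X,E)$. Here $G=G_q\oplus G_{q+1}^{-1}$, or $G=G_q$ if $q=n/2$, and $G_r$ is the positive endomorphism representing the $L^2$ product of $g'$ on $r$-forms. The resolvent
\begin{equation}\label{eq:res}
 (G^{-1/2}BG^{-1/2}-\im)^{-1}=G^{1/2}(B-\im G)^{-1}G^{1/2}
\end{equation}
is norm continuous in $g'$ for the uniform topology. For $g'=\e^{2f}g$ we have $G=\e^{fK}$, and we write
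\[
 A_f=\e^{-fK/2}B\,\e^{-fK/2}.
\]
The endomorphism $K-1$ is either zero or has opposite values on the two summands of $E$. Hence
\begin{equation}\label{eq:conf}
 A_{f+\phi}=\e^{-\phi K/2}A_f\,\e^{-\phi K/2}
 =\e^{-\phi/2}\bigl(A_f+W_f(d\phi)\bigr)\e^{-\phi/2},
\end{equation}
where the endomorphism $W_f(\eta)$ is linear in the covector $\eta$, and is periodic if $f$ is.

If $w\ne0$ is a smooth solution of $A_fw=\mu w$ on $X$ with $\mu\neq0$, then its first component $u$ is non-zero, and $\e^{-af/2}u$ solves the eigenvalue equation of the Hodge-de Rham operator of $\e^{2f}g$. By Aronszajn's unique continuation theorem \cite{Ar},
\begin{equation}\label{eq:ucp}
 u\text{ does not vanish to infinite order at any point.}
\end{equation}

\section{Floquet eigenvalues and the signature}\label{sec:floquet}

Choose a smooth function $t\colon X\to\R$ with $t\circ\tau=t+1$. Let $P$ be a common period of $g$ and $f$, and let $M_P=X/\langle\tau^P\rangle$. By Floquet theory \cite[XIII.16]{RS}, $A_f$ is the direct integral over $k\in[0,2\pi/P]$ of the operators
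\[
 A_{f,k}=\e^{-\im kt}A_f\,\e^{\im kt}=A_f+kV_f
 \qquad\text{on }L^2(M_P,E).
\]
Here $V_f=\im[A_f,t]$ is a symmetric endomorphism with $\|V_f\|\le\max\e^{-f}|dt|$. The operators $A_{f,k}$ and $A_{f,k+2\pi/P}$ are conjugate under multiplication by $\e^{2\pi\im t/P}$.

The kernel of $A_{f,k}$ is infinite dimensional. By Hodge theory with coefficients in a flat line bundle, the resolvent is compact on its orthogonal complement. For fixed $f$, the unit eigensections with bounded $k$ and with eigenvalue in
\[
 J_R=\{\,\mu\in\R\ ;\ R^{-1}\le|\mu|\le R\,\}
\]
are bounded in $C^\infty$. As in \eqref{eq:res}, the resolvent of $A_{f,k}$ depends analytically on $(f,k)$, for the uniform norm on $f$. Simple eigenvalues are analytic in $k$, with derivative at most $\|V_f\|$ in modulus.

The \emph{flow through} $\nu\ne0$ is the net number of eigenvalues of $A_{f,k}$ which cross $\nu$ upwards when $k$ runs over an interval of length $2\pi/P$, at whose ends $\nu$ is not an eigenvalue.

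\begin{lem}\label{lem:flow}
The flow through any $\nu\ne0$ vanishes if $q$ is regular, and is non-zero otherwise.
\end{lem}

\begin{proof}
We consider the operators of the metric $\e^{2f}g$ on $M_P$, conjugated by $\e^{\im kt}$. We may move $\nu$ slightly, so that $\nu^2$ is not an eigenvalue in any degree at the ends of the interval. Let $s_r$ be the flow through $\nu^2$ of $d^*d$ on $r$-forms, with $s_{-1}=0$. The eigenvalues of the Hodge-de Rham operator on $r$-forms, listed in increasing order, are continuous and periodic in $k$. Its flow $s_{r-1}+s_r$ is therefore zero. So all the $s_r$ vanish. This settles the case $q<n/2$, in which the non-zero eigenvalues of $A_{f,k}$ are the two square roots of those of $d^*d$.

Let $q=n/2$, and consider the odd signature operator of $M_P$ on forms of even degree \cite[\S4]{APS1}. Its non-zero spectrum consists of that of $A_{f,k}$, up to a fixed sign, and of the two square roots of the non-zero eigenvalues of $d^*d$ in the degrees $r<n/2$. By the first part, its flow is that of $A_{f,k}$ up to sign. The flow of this elliptic family does not depend on the level. By \cite[\S7]{APS3} it is, up to sign, half the index of the signature operator of $M_P\times S^1$ twisted by the line bundle with first Chern class $[dt/P]\times[S^1]^*$. By the index theorem this is a non-zero multiple of
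\[
 \bigl\langle \mathcal L(M_P)\cup[dt/P],[M_P]\bigr\rangle
 =\pm\langle\mathcal L(\Sigma),[\Sigma]\rangle=\pm\sign(\Sigma),
\]
where $\mathcal L$ is the Hirzebruch class.
\end{proof}

The vanishing of the signature enters our construction only through the next lemma.

\begin{lem}\label{lem:bands}
Let $q$ be regular. Assume that the eigenvalues of $A_{f,k}$ in $J_{4R}$ are simple for all $k$, and that
\[
 \delta:=2\pi\|V_f\|/P\le 1/(8R).
\]
Then there are finitely many analytic, $2\pi/P$-periodic functions $\mu_j(k)$, each of oscillation at most $\delta$, whose values are simple eigenvalues of $A_{f,k}$ and include all its eigenvalues in $J_{2R}$.
\end{lem}

\begin{proof}
An eigenvalue $\mu(k_0)\in J_{2R}$ continues analytically over $[k_0,k_1]$, where $k_1=k_0+2\pi/P$, and moves by at most $\delta$. Suppose that $\mu(k_1)>\mu(k_0)$, and choose $\nu$ in between which is not an eigenvalue at $k_0$. The branches meeting $\nu$ stay within $2\delta$ of $\mu(k_0)$, hence in $J_{4R}$. They are simple and do not cross each other. A branch which starts above $\nu$ stays above $\mu(k)$, and so ends above $\nu$. The flow through $\nu$ is thus positive, contrary to Lemma \ref{lem:flow}. The case $\mu(k_1)<\mu(k_0)$ is symmetric. So the branch is periodic. It is determined by its value at $k=0$, for which there are finitely many choices.
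\end{proof}

\section{Rapidly oscillating conformal factors}\label{sec:fast}

In this section $q$, $R$ and a period $P$ of $g$ are fixed, and $f$ ranges over $C^\infty(M_P,\R)$. The bracket $\iprod\cdot\cdot$ denotes the pointwise inner product. By \eqref{eq:conf}, the derivative of $A_{f,k}$ in the direction $\phi$, compressed to the eigenspace of $\mu$, is the Hermitian form
\begin{equation}\label{eq:var}
 (w,w')\longmapsto-\mu\int_{M_P}\phi\,\iprod{Kw}{w'}.
\end{equation}
The difficulty with forms is that $\iprod{Kw}{w'}$ may vanish identically for non-zero $w$ and $w'$. We show that an oscillating perturbation destroys such relations.

\subsection{Asymptotics of the eigensections}
For a covector $\eta\ne0$, let $H_\eta=1-2|\eta|^{-2}\,\eta\wedge\iota_\eta$ be the action on forms of the reflection in $\eta^\perp$. Define a symmetric endomorphism of $E$ by
\[
 S(\eta)=\tfrac12\bigl(aH_\eta\oplus(a-2)H_\eta\bigr)\ \text{ if }q<n/2,
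 \qquad S(\eta)=\tfrac12H_\eta\ \text{ if }q=n/2.
\]
The orthogonal projection $Q$ onto $\ker A_{f,k}$ is conjugate, by scalar functions on each summand, to the projection onto closed $q$-forms and, if $q<n/2$, co-closed $(q+1)$-forms. It is a pseudodifferential operator of order zero. Its principal symbol $Q(\eta)$ is $\frac12(1-H_\eta)$ in degree $q$ and $\frac12(1+H_\eta)$ in degree $q+1$. Thus
\begin{equation}\label{eq:S}
 S(\eta)=\bigl(\tfrac12-Q(\eta)\bigr)K.
\end{equation}

Using finitely many charts, choose smooth real functions $\chi_j,\phi_j$ on $M_P$, $1\le j\le r$, with two properties: $d\phi_j\ne0$ on $\supp\chi_j$, and at each point $x$ the tensors $d\phi_j\otimes d\phi_j$ with $\chi_j(x)\ne0$ span the symmetric $2$-tensors. For an endomorphism field $F$ of $E$ put
\[
 D_jF=S_jF+FS_j,\qquad S_j=\chi_j^2\,S(d\phi_j).
\]
Fix an integer $\ell\ge1$, and for $m\to\infty$ let
\begin{equation}\label{eq:fm}
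 f_m=f+m^{-\ell}\psi_m,\qquad \psi_m=\sum_{j=1}^rc_{j,m},\qquad
 c_{j,m}=\chi_j\cos(m^j\phi_j).
\end{equation}
Any given neighbourhood of $f$ in $C^\infty$ contains $f_m$ for all large $m$, provided $\ell$ is large enough.

\begin{lem}\label{lem:osc}
Let $k_m\to k$ and $\mu_m\to\mu\ne0$, and let $w_m,w_m'$ be unit vectors in $\ker(A_{f_m,k_m}-\mu_m)$. Along a subsequence, they converge in $L^2$ to unit vectors $w,w'\in\ker(A_{f,k}-\mu)$, and for each $j$ and each smooth endomorphism field $F$,
\[
 m^\ell c_{j,m}\iprod{Fw_m}{w_m'}\longrightarrow\tfrac12\iprod{(D_jF)w}{w'}
\]
in the sense of distributions.
\end{lem}

\begin{proof}
Write $\sigma=m^{-\ell}$ and $z_m=\e^{-\sigma\psi_mK/2}w_m$. By \eqref{eq:conf},
\begin{equation}\label{eq:zm}
 (A_{f,k_m}-\mu_m)z_m=\mu_m(\e^{\sigma\psi_mK}-1)z_m.
\end{equation}
Let $\Pi_m$ be the spectral projection of $A_{f,k_m}$ for a small fixed interval around $\mu$, and let $Z_m=(A_{f,k_m}-\mu_m)^{-1}(1-\Pi_m)$. Then $Z_m$ converges in norm to the reduced resolvent $Z$ of $A_{f,k}$ at $\mu$. The sections $y_m=\Pi_mz_m$ are bounded in $C^\infty$, and $z_m-y_m=O(\sigma)$ in $L^2$ by \eqref{eq:zm}. Along a subsequence, $y_m$ therefore converges in $C^\infty$ to a unit eigensection $w$. Using \eqref{eq:zm} again,
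\[
 z_m=y_m+\sigma\mu Z(\psi_mKw)+o(\sigma)\qquad\text{in }L^2.
\]
The operator $\mu Z+Q$ is compact, and $\psi_mKw$ tends weakly to zero. So we may replace $\mu Z$ by $-Q$. As the symbol of $Q$ is even in $\eta$,
\[
 Q(c_{j,m}Kw)=c_{j,m}\,Q(d\phi_j)Kw+o(1)\qquad\text{in }L^2.
\]
Since $w_m=z_m+\frac\sigma2\psi_mKw+o(\sigma)$, formula \eqref{eq:S} gives
\[
 w_m=y_m+\sigma\sum_ic_{i,m}\,S(d\phi_i)w+o(\sigma)\qquad\text{in }L^2.
\]
The same holds for $w'_m$. Insert both expansions into $\sigma^{-1}c_{j,m}\iprod{Fw_m}{w'_m}$ and integrate against a test function. The term with $\iprod{Fy_m}{y'_m}$ is $O(m^{-\infty})$ by non-stationary phase. The products $c_{i,m}c_{j,m}$ are bounded, and tend weakly to $0$ if $i\ne j$ and to $\chi_j^2/2$ if $i=j$. This gives the stated limit.
\end{proof}

Let $\mcF_s$ be the finite set of fields $D_{j_1}\cdots D_{j_l}K$ with $0\le l\le s$. In particular $\mcF_0=\{K\}$. Let $s_0$ be the rank of $E$.

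\begin{lem}\label{lem:alg}
Let $x\in M_P$, and let $\xi=(\xi_1,\dots,\xi_q)$ be real tangent vectors at $x$. Denote the first components of $w,w'\in E_x$ by $u,u'$. The form $(w,w')\mapsto u(\xi)\overline{u'(\xi)}$ is a linear combination of the forms $\iprod{F(x)w}{w'}$ with $F\in\mcF_{s_0}$.
\end{lem}

\begin{proof}
We may assume that $\xi=(e_1,\dots,e_q)$ for an orthonormal basis $(e_i)$, with dual basis $(e^i)$. Since $|\eta|^2S(\eta)$ is a linear function of $\eta\otimes\eta$, each $S(e^i)$ is a linear combination of the $S_j(x)$. The $S(e^i)$ and $K$ are diagonal in the induced basis of $E_x$. Hence the span of the $F(x)$ contains the product of $K$ with any polynomial of degree at most $s_0$ in the $S(e^i)$.

On $e^1\wedge\dots\wedge e^q$, the eigenvalue of $S(e^i)$ is $-a/2$ for $i\le q$ and $a/2$ for $i>q$. The other basis vectors of degree $q$ have different lists of signs. Those of degree $q+1$ have eigenvalues of modulus $(a-2)/2\neq a/2$. So the projection onto $e^1\wedge\dots\wedge e^q$ is a polynomial of degree less than $s_0$ in the $S(e^i)$. On its range $K=a\ne0$.
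\end{proof}

\subsection{Removing the crossings}

\begin{lem}\label{lem:coupling}
For a dense set of $f$, we have $\iprod{Kw}{w'}\not\equiv0$ for all $k$, all $\mu\in J_R$ and all non-zero $w,w'\in\ker(A_{f,k}-\mu)$.
\end{lem}

\begin{proof}
Let $\mcU_s$ be the set of $f$ for which there is no such quadruple $(k,\mu,w,w')$ satisfying $\iprod{Fw}{w'}\equiv0$ for all $F\in\mcF_s$. We must show that $\mcU_0$ is dense.

Every $f$ belongs to $\mcU_{s_0}$. Otherwise, by Lemma \ref{lem:alg}, the product of the polynomials $u(\xi)$ and $\overline{u'(\xi)}$ would vanish at each $x$. Then $M_P$ would be the union of the zero sets of $u$ and $u'$, which are nowhere dense by \eqref{eq:ucp}.

It remains to see that $\mcU_{s+1}$ lies in the closure of $\mcU_s$. If $f$ is not in this closure, then for suitable $\ell$ the functions \eqref{eq:fm} are outside $\mcU_s$ for all large $m$. Take corresponding quadruples, with unit vectors and $k_m\in[0,2\pi/P]$, and pass to a convergent subsequence. By Lemma \ref{lem:osc}, the limit satisfies $\iprod{Fw}{w'}\equiv0$ and $\iprod{(D_jF)w}{w'}\equiv0$ for all $F\in\mcF_s$ and all $j$. Thus $f\notin\mcU_{s+1}$.
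\end{proof}

\begin{prop}\label{prop:simple}
The set $\mcS_R$ of those $f$ for which all eigenvalues of $A_{f,k}$ in $J_R$ are simple, for all $k\in\R$, is open and dense in $C^\infty(M_P,\R)$.
\end{prop}

\begin{proof}
Openness follows from continuity of the resolvent and compactness of $[0,2\pi/P]\times J_R$. Let $f$ be as in Lemma \ref{lem:coupling}. The quadruples $(k,\mu,w,w')$ with unit vectors and $k\in[0,2\pi/P]$ form a compact set. So there is a finite dimensional space $\Phi\subset C^\infty(M_P,\R)$ such that, for each quadruple, \eqref{eq:var} is non-zero for some $\phi\in\Phi$. By compactness again, the same holds with $f$ replaced by $f+\psi$, for $\psi$ in a small open ball $\Phi_0\subset\Phi$ around $0$.

For $l\ge2$, let $\Gamma_l$ be the set of $(\psi,k,\mu)\in\Phi_0\times\R\times J_R$ such that $\mu$ is an eigenvalue of $A_{f+\psi,k}$ of multiplicity exactly $l$. Near a point of $\Gamma_l$, the eigenvalues close to $\mu$ are those of a Hermitian $l\times l$ matrix $H(\psi,k)$ which depends smoothly on $(\psi,k)$. On $\Gamma_l$ the trace-free part of $H$ vanishes. At the given point, the derivatives of $H$ in the directions $\phi\in\Phi$ are the forms \eqref{eq:var}. Their trace-free parts span a space of dimension at least two. Indeed, otherwise they would have a common orthonormal eigenbasis, and two vectors of this basis would contradict the choice of $\Phi$.

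Hence $\Gamma_l$ projects locally into a submanifold of codimension two of $\Phi_0\times\R$. The image of this submanifold in $\Phi_0$ has measure zero. Countably many such neighbourhoods cover $\bigcup_l\Gamma_l$. So $f+\psi\in\mcS_R$ for almost all $\psi\in\Phi_0$.
\end{proof}

\subsection{Removing the flat bands}

\begin{prop}\label{prop:flat}
For a dense set of $f\in C^\infty(M_P,\R)$, the operator $A_f$ on $L^2(X,E)$ has no eigenvalue in $J_R$.
\end{prop}

\begin{proof}
Let $f\in\mcS_R$. Call $\mu\in J_R$ \emph{flat} if it is an eigenvalue of $A_{f,k}$ for every $k$, and denote by $w_k$ a unit eigensection. By analyticity in $k$, the eigenvalues of $A_f$ in $J_R$ are exactly the flat values. Let $\mcW_s$ be the set of $f\in\mcS_R$ with no flat value for which all the functions $\iprod{Fw_k}{w_k}$, $F\in\mcF_s$, are independent of $k$.

We first show that $\mcW_{s_0}=\mcS_R$. Suppose that there is a flat value of the kind just described, with $s=s_0$. Complex line bundles over a circle are trivial, so we can choose $\e^{\im kt}w_k$ smooth and $2\pi/P$-periodic in $k$. Regard its first component as a function $u_k$ on the connected manifold $Y$ of $q$-tuples of tangent vectors to $X$, where $Y=X$ if $q=0$. By Lemma \ref{lem:alg}, $\rho=|u_k|^2$ is independent of $k$. Where $\rho(y)>0$, the loop $k\mapsto u_k(y)$ has a winding number $\nu(y)$. It is locally constant, and
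\begin{equation}\label{eq:wind}
 \nu(\tau^Py)=\nu(y)+1
\end{equation}
because $u_k(\tau^Py)=\e^{\im kP}u_k(y)$. Moreover, the function
\[
 \nu\rho=\frac1{2\pi\im}\int_0^{2\pi/P}\overline{u_k}\,\partial_ku_k\,dk
\]
extends smoothly to $Y$. By \eqref{eq:ucp}, each point of $Y$ has a coordinate cube on which some derivative $\partial_1^l\rho$ does not vanish. On each line of this cube in the first direction, the zeros of $\rho$ are isolated and of finite order. Comparing the Taylor series of $\nu\rho$ and $\rho$ shows that $\nu$ has the same value on both sides of a zero. So $\nu$ is constant on each line. As $\{\rho>0\}$ is open, the value is the same on nearby lines. Thus $\nu$ extends to a locally constant function on $Y$, which contradicts \eqref{eq:wind}.

Next, $\mcW_{s+1}$ lies in the closure of $\mcW_s$. Indeed, if $f\in\mcS_R$ is not in this closure, then for suitable $\ell$ we have $f_m\in\mcS_R\setminus\mcW_s$ for large $m$. Along a subsequence, the corresponding flat values converge to a flat value for $f$. Apply Lemma \ref{lem:osc} with $w_m=w_m'$ at any two fixed values of $k$. It shows that $\iprod{Fw_k}{w_k}$ is independent of $k$ for all $F\in\mcF_{s+1}$, so $f\notin\mcW_{s+1}$.

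Hence $\mcW_0$ is dense. Let $f\in\mcW_0$. For each of its finitely many flat values there are $k,k'$ with $\iprod{Kw_k}{w_k}\not\equiv\iprod{Kw_{k'}}{w_{k'}}$. Choose $\phi$ which is orthogonal to none of the finitely many differences. By \eqref{eq:var}, the corresponding branches are not constant for $f+c\phi$ if $c\ne0$ is small. There are no other flat values for small $c$, since a limit of flat values is flat.
\end{proof}

\section{Slowly varying conformal factors}\label{sec:slow}

Let $q$ be regular, $R>1$ and $0<\eps\le1/10$. Let $g$ and $f$ have period $P$, and assume that
\begin{equation}\label{eq:hyp}
 f\in\mcS_{4R},\qquad \delta=2\pi\|V_f\|/P\le\eps/(4R).
\end{equation}
For a multiple $L$ of $P$, put
\[
 h=1/L,\qquad\theta(s)=\eps\cos2\pi s,\qquad f_L=f+\theta(ht).
\]

\begin{prop}\label{prop:thin}
For each $N$ there is a constant $C_N$ such that, for large $L$, every point of $\spec A_{f_L}\cap J_R$ lies within $C_Nh^N$ of the spectrum of the operator $A_{f_L,0}$ on the compact manifold $M_L$.
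\end{prop}

We will show that a Floquet solution can be replaced by an approximate solution which is negligible on part of each period. Its Floquet parameter can then be changed there at almost no cost. In this section all estimates are uniform in the parameters $\mu\in J_R$ and $\alpha\in[0,2\pi]$ which appear below, and $h$ is small.

\subsection{A calculus for slow perturbations}
For $k\in\R/(2\pi/P)\Z$, let $\mcH_k$ be the space of locally square integrable sections on $X$ with $(\tau^P)^*w=\e^{\im kP}w$, with the norm of $L^2(M_P)$. Let $\mcH$ be the Hilbert direct sum of all the $\mcH_k$. On finite sums,
\[
 \|w\|^2=\lim_{T\to\infty}\frac P{2T}\int_{|t|\le T}|w|^2.
\]
A locally square integrable section with $(\tau^L)^*w=\e^{\im\alpha}w$ is such a finite sum, and $\|w\|^2=(P/L)\int_{M_L}|w|^2$.

The operator $A=A_f$ is selfadjoint on $\mcH$, and acts on $\mcH_k$ as $A_{f,k}$. Multiplication by $\e^{\im\xi t}$ is unitary on $\mcH$ for real $\xi$. Let $\mcA$ be the algebra of bounded operators $C$ on $\mcH$ which preserve each $\mcH_k$ and for which $C_\xi=\e^{-\im\xi t}C\e^{\im\xi t}$ is smooth in $\xi$ for the operator norm. It contains the smooth endomorphism fields of period $P$.

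We call a smooth function $b\colon\R\to\C$ \emph{slow} if $b(s+1)=\zeta b(s)$ for a constant $\zeta$ of modulus one. It acts on $\mcH$ by multiplication with $b(ht)$, and we denote this operator by $b$ as well. Expand $b$ in its rapidly convergent Fourier series, and apply Taylor's formula to $C\e^{\im\xi t}=\e^{\im\xi t}C_\xi$. For $C\in\mcA$ and each $N$ this gives, in operator norm,
\begin{equation}\label{eq:comm}
 Cb=\sum_{l<N}\frac{(-\im h)^l}{l!}\,b^{(l)}\,\partial_\xi^lC_\xi\big|_{\xi=0}+O(h^N).
\end{equation}
We also have $[A,b]=-\im hb'V_f$.

A family of bounded operators is \emph{admissible} if it has an asymptotic expansion $\sum_{l\ge0}h^lC_l$ in operator norm, where each $C_l$ is a finite sum of products $bC$, with $b$ smooth of period one and $C\in\mcA$, both independent of $h$. By \eqref{eq:comm}, admissible families form an algebra. If $C$ is admissible, so is $(1+hC)^{-1}$, and so is $h^{-1}[C,b]$ when $b$ has period one. If $b$ and $\beta$ are slow and $\beta=1$ near $\supp b'$, two applications of \eqref{eq:comm} give $[C,b](1-\beta)=O(h^\infty)$. Therefore
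\begin{equation}\label{eq:local}
 \|[C,b]z\|\le O(h)\,\|\beta z\|+O(h^\infty)\,\|z\|.
\end{equation}

\subsection{Decoupling one band}
By \eqref{eq:conf},
\begin{equation}\label{eq:T}
 A_{f_L}-\mu=\e^{-\theta/2}\,T\,\e^{-\theta/2},\qquad
 T=A-\mu\e^{\theta}+h\theta'\,W_f(dt).
\end{equation}
Lemma \ref{lem:bands} applies because of \eqref{eq:hyp}. Let $\Pi_j$ be the operator which acts on each $\mcH_k$ as the eigenprojection of $\mu_j(k)$, and let $Z_j$ act there as $(A-\mu_j(k))^{-1}(1-\Pi_j)$. These are well defined because $\mu_j$ is periodic. They belong to $\mcA$, as does $A\Pi_j$, because $\mu_j(k)$ is a simple isolated eigenvalue for all $k$.

\begin{lem}\label{lem:decouple}
For each $j$ and $N$ there is an invertible admissible family $U=1+O(h)$ such that $U^{\pm1}$ preserve $\dom A$ and commute with $\tau^L$, and
\[
 T':=UTU^{-1}=A-\mu\e^\theta+hC,\qquad [T',\Pi_j]=O(h^N),
\]
where $C$ is admissible.
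\end{lem}

\begin{proof}
Write $\Pi=\Pi_j$, $Z=Z_j$ and $C^\off=\Pi C(1-\Pi)+(1-\Pi)C\Pi$. We write $\equiv$ for equality modulo $h$ times an admissible family. For $C\in\mcA$, the operator $\widehat C=ZC\Pi-\Pi CZ$ belongs to $\mcA$, maps $\mcH$ into $\dom A$, and satisfies
\[
 [A,\widehat C]=C^\off.
\]

Suppose that $T_l=A-\mu\e^\theta+hC$ and $T_l^\off=h^lD$, where $l\ge1$ and $C,D$ are admissible. This holds for $T_1=T$ by \eqref{eq:comm}. Write $D\equiv\sum_ib_iC_i$ with $C_i\in\mcA$, and put $Y=\sum_ib_i\widehat C_i$. Then
\[
 [T_l,Y]\equiv\sum_ib_iC_i^\off\equiv D^\off=D.
\]
The operators $U_l=1+h^lY$ and $U_l^{-1}=1-h^lYU_l^{-1}$ preserve $\dom A$ and commute with $\tau^L$. The operator
\[
 T_{l+1}=U_lT_lU_l^{-1}=T_l-h^l[T_l,Y]U_l^{-1}
\]
satisfies our hypothesis with $l+1$ in place of $l$. Take $U=U_{N-1}\cdots U_1$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:thin}}
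Let $\mu\in\spec A_{f_L}\cap J_R$. By Floquet theory for the period $L$ and by \eqref{eq:T}, there is a smooth section $y$ with
\[
 Ty=0,\qquad (\tau^L)^*y=\e^{\im\alpha}y,\qquad\|y\|=1.
\]

\subsubsection*{Choice of a band}
We have $\|(A-\mu)y\|\le|\mu|(\e^\eps-1)+O(h)\le|\mu|/4$. So the spectral measure of $y$ for $A$ gives mass at least $3/4$ to the interval of radius $|\mu|/2$ around $\mu$, which lies in $J_{2R}$. Hence $\|\Pi_jy\|\ge2c$ for some $j$, where $c>0$ depends only on the number of bands in Lemma \ref{lem:bands}. Take $U$ and $T'$ from Lemma \ref{lem:decouple}, and let $z=\Pi_jUy$. Then
\begin{equation}\label{eq:z}
 c\le\|z\|\le2,\qquad \Pi_jz=z,\qquad T'z=O(h^N),\qquad(\tau^L)^*z=\e^{\im\alpha}z.
\end{equation}

\subsubsection*{The barrier}
Let $\mu_0=\mu_j(0)$ and $A'=(A-\mu_0)\Pi_j\in\mcA$, so that $\|A'\|\le\delta$. The numbers $\mu\e^{\pm\eps}$ differ by more than $2\eps/R\ge8\delta$. Therefore
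\[
 |\mu\e^{\theta(s)}-\mu_0|\ge2\delta\qquad\text{for }s\in I+\Z,
\]
where $I$ is an open interval centred at $0$ or at $1/2$, of length less than one and independent of $\mu$ and $h$. Let $\beta,\beta_1\colon\R\to[0,1]$ be smooth, of period one and supported in $I+\Z$, with $\beta_1=1$ near $\supp\beta$. Multiplying $T'z=O(h^N)$ by $\beta$, we get
\[
 (\mu\e^\theta-\mu_0)\beta z=\beta(A'+hC)z+O(h^N).
\]
We commute $\beta$ to the right and use \eqref{eq:local}:
\[
 2\delta\|\beta z\|\le\delta\|\beta z\|+O(h)\|\beta_1z\|+O(h^N).
\]
The number $\delta>0$ does not depend on $h$. Applying this inequality to $N$ nested cut-off functions, we conclude that $\|\beta z\|=O(h^N)$ for every such $\beta$.

\subsubsection*{Change of the Floquet parameter}
Choose a slow function $\gamma$ with $|\gamma|=1$ and $\gamma(s+1)=\e^{-\im\alpha}\gamma(s)$, whose derivative is supported in $I'+\Z$ for a fixed compact interval $I'\subset I$. Choose $\beta$ as above, equal to $1$ near $I'$. By \eqref{eq:local} and \eqref{eq:z},
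\[
 T'\gamma z=\gamma T'z-\im h\gamma'V_fz+h[C,\gamma]z=O(h^N).
\]
The section $y_0=U^{-1}\gamma z$ has period $L$. It satisfies $\|y_0\|\ge c/2$ and $Ty_0=O(h^N)$. By \eqref{eq:T}, $w_0=\e^{\theta/2}y_0$ is a non-zero section on $M_L$ with
\[
 \|(A_{f_L,0}-\mu)w_0\|_{L^2(M_L)}\le C_Nh^N\|w_0\|_{L^2(M_L)}.
\]
The spectral theorem completes the proof.\qed

\section{Gaps and Cantor spectrum}\label{sec:proofs}

\subsection*{Proof of Theorem \ref{thmC}}
Choose a neighbourhood $\mcV'$ of $0$ with $\mcV'+\mcV'+\mcV'\subset\mcV$. Choose $\eps\le1/10$ so small that $\mcV'$ contains $\theta(ht)$ for all $0<h\le1$, as well as the constants in $[0,\eps]$. Next choose a period $P$ of $g$ so large that the inequality in \eqref{eq:hyp} holds whenever $|f|\le1$. By Proposition \ref{prop:simple}, there is $f\in\mcV'$ of period $P$, with $|f|\le1$, which satisfies \eqref{eq:hyp} for all regular $q$ at once. Let $f_L=f+\theta(t/L)$.

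The number of eigenvalues of $A_{f_L,0}$ in $J_{2R}$ is $O(L)$. Indeed, by Dodziuk's comparison theorem \cite{D}, the eigenvalues of the Hodge-de Rham operators of $\e^{2f_L}g$ and of $g$ on $M_L$ agree up to factors bounded independently of $L$. For $g$, the spectrum on $M_L$ is the union of $L/P$ Floquet spectra on $M_P$. The covering statement now follows from Proposition \ref{prop:thin} by taking squares.

Given the finite set $\Lambda$, choose $R$ such that $\Lambda\subset[R^{-2},R^2/2]$. Adding a constant $c$ to $f_L$ multiplies the spectrum by $\e^{-2c}$. By the covering statement with $N=2$, the set of $c\in[0,\eps]$ for which $\Lambda$ meets the spectrum in some non-exceptional degree has measure $O(1/L)$. For large $L$, we take $f_L+c$ with $c$ outside this set.\qed

\subsection*{Proof of Theorem \ref{thmB}}
For a metric in $\mcG$, let $A$ be the operator $G^{-1/2}BG^{-1/2}$ of Section \ref{sec:op}, acting on a fixed Hilbert space. Periodic metrics are dense in $\mcG$, and their periodic conformal changes belong to $\mcG$.

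Let $q$ be regular and let $R\geq2$ be an integer. Consider the metrics for which $\spec A\cap J_R$ is covered by finitely many open intervals $I_i$ with
\[
 \sum_i|I_i|^{1/R}<1/R.
\]
This set is open by \eqref{eq:res}. It is dense by the proof of Theorem \ref{thmC}, since $L\cdot L^{-N/R}\to0$ for $N>R$. For a metric in the intersection of these sets, $\spec A$ has Hausdorff dimension zero.

We exclude eigenvalues by B.~Simon's argument \cite{S}. Let $y$ belong to a fixed orthonormal basis of $L^2(X,E)$. Consider the metrics for which the spectral measure of $y$ has an atom of mass at least $1/R$ in $J_R$. This set is closed, because the spectral measure depends weakly continuously on the metric. Its complement is dense by Proposition \ref{prop:flat}.

We intersect the resulting dense open sets over all $R$, $y$ and regular $q$. For a metric in the intersection and a non-exceptional $p$, the positive spectrum of $\Delta^p$ has dimension zero and contains no eigenvalue. It is therefore purely singular continuous and has no isolated point. It is unbounded because $\Delta^p$ is. This proves (1).

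If $q$ is not regular, Lemma \ref{lem:flow} gives $\spec A=\R$ for every periodic metric. By \eqref{eq:res} this passes to all metrics in $\mcM$, which proves (2).\qed

\subsection*{Proof of Theorem \ref{thmD}}
By Theorem \ref{thmA}, gaps can exist only if $\sign(\Sigma)=0$. Assume this, and apply Theorem \ref{thmB} to the covering $\R\times\Sigma\to S^1\times\Sigma$. We obtain a metric on the cylinder and numbers $0<\lambda_1<\dots<\lambda_N$ outside $\spec\Delta$, such that each $\Delta^p$ has spectrum in each component of ${]0,\infty[}\setminus\{\lambda_1,\dots,\lambda_N\}$. By \eqref{eq:res}, a nearby periodic metric $g'$ has the same properties. After rescaling the coordinate on $\R$, we may assume that its period is one.

Let $W$ be the manifold obtained by cutting $M$ along $\Sigma$. Attach ${]-\infty,0]}\times\Sigma$ and ${[0,\infty[}\times\Sigma$ to its two boundary components, and extend $g'$ from these ends to a smooth metric on the resulting manifold $W_\infty$. Let $D=d+d^*$. Its spectrum is symmetric about $0$, and $D^2=\Delta$. The essential spectrum of $D$ on $W_\infty$ depends only on the ends, so it is contained in the spectrum on the cylinder. After moving the $\lambda_i$ slightly, we therefore have a constant $c>0$ with
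\[
 \|(D-\sqrt{\lambda_i})\omega\|\ge c\|\omega\|
\]
for all $i$ and all compactly supported smooth forms $\omega$ on $W_\infty$.

For an integer $l\geq1$, cut the two ends at $\pm l$ and identify the two boundaries. This gives a smooth metric on a manifold diffeomorphic to $M$. The covering $X$ is a chain of copies $W_m$ of $W$, joined by pieces of the cylinder of $2l$ periods. Choose smooth functions $\chi_m$, supported in the union of $W_m$ and the two adjacent pieces, with $\sum_m\chi_m^2=1$ and $\sum_m|d\chi_m|^2=O(l^{-2})$. For a compactly supported smooth form $\omega$ on $X$, each $\chi_m\omega$ can be viewed as a form on $W_\infty$. Hence
\[
 c\|\omega\|\le\Bigl(\sum_m\|(D-\sqrt{\lambda_i})\chi_m\omega\|^2\Bigr)^{1/2}
 \le\|(D-\sqrt{\lambda_i})\omega\|+O(1/l)\|\omega\|.
\]
So no $\lambda_i$ lies in the spectrum on $X$ when $l$ is large.

On the other hand, any compactly supported approximate eigenform of the cylinder fits into one of the pieces for large $l$. So each $\Delta^p$ on $X$ has spectrum in each component of ${]0,\infty[}\setminus\{\lambda_1,\dots,\lambda_N\}$. By periodicity all the spectrum is essential. The numbers $\lambda_i$ therefore lie in $N$ distinct gaps.\qed

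\end{document}
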